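# Global vortex filaments from one inequality and one contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berselli and Gubinelli proved that the vortex filament equation with a smooth positive definite kernel has a unique global solution for every closed $H^1$ curve. We give a short, self-contained proof under the same hypotheses. It needs no local existence theorem, no continuation argument and no computation of the time derivative of the energy integral. We represent each loop by a vector in a Hilbert space and write down one inequality, a form of Stokes' theorem. Tested against the difference of two such vectors, it gives a Lipschitz bound. Tested against their sum, it gives conservation of energy. A single contraction then produces the solution on any prescribed time interval. The proof covers all absolutely continuous closed curves.

## 1. The theorem

A *loop* is an absolutely continuous map $\gamma:[0,1]\to\mathbb R^3$ with $\gamma(0)=\gamma(1)$. Its length is $\int_0^1|\gamma'|\,d\xi$. We write $H^1_\#$ for the space of loops with $\gamma'\in L^2$.

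The kernel $\varphi:\mathbb R^3\to\mathbb R$ satisfies Hypothesis A of Berselli and Gubinelli [2]: it is even, $\widehat\varphi\ge0$, and $\int(1+|k|^2)^2\widehat\varphi\,dk<\infty$. With the positive measure $d\mu=(2\pi)^{-3}\widehat\varphi\,dk$, this gives

$$
\varphi(x)=\int\cos(k\cdot x)\,d\mu(k),\qquad K:=\Big(\int(1+|k|^2)^2\,d\mu\Big)^{1/2}<\infty. \tag{1}
$$

The main example is the Rosenhead kernel $(|x|^2+\varepsilon^2)^{-1/2}$. The velocity field and the energy of a loop are

$$
u_\gamma(x)=\int_0^1\nabla\varphi(x-\gamma(\xi))\times\gamma'(\xi)\,d\xi,
$$

$$
E(\gamma)=\frac12\int_0^1\!\!\int_0^1\varphi(\gamma(\xi)-\gamma(\eta))\,\gamma'(\xi)\cdot\gamma'(\eta)\,d\xi\,d\eta .
$$

A *solution* on $[0,T]$ of the filament equation $\dot\gamma_t=u_{\gamma_t}(\gamma_t)$ is a family of loops $\gamma_t$ of uniformly bounded length, continuous in $t$ for the uniform norm, such that

$$
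\gamma_t=\gamma_0+\int_0^t u_{\gamma_s}(\gamma_s)\,ds. \tag{2}
$$

**Theorem.** *Assume (1). For every loop $\gamma_0$ and every $T>0$ there is exactly one solution on $[0,T]$ starting at $\gamma_0$. Hence there is exactly one on $[0,\infty)$. Its energy is constant and, with $M=K\sqrt{2E(\gamma_0)}$,*

$$
|\dot\gamma_t|\le M,\qquad |\gamma_t'-\gamma_s'|\le\big(e^{Mt}-e^{Ms}\big)\,|\gamma_0'|\quad\text{a.e.}\qquad(0\le s\le t). \tag{3}
$$

*If $\gamma_0\in H^1_\#$, the solution belongs to $W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;H^1_\#)$ for every $T$, and it is the only solution of (2) in that class.*

The last sentence is the main theorem of [2] (Theorem 2 there).

### Previous proofs

The proof in [2] starts from the local existence and uniqueness theorem of Berselli and Bessaih [1], including its lower bound on the lifespan in terms of the $H^1$ norm. It then differentiates the double integral $E$ and shows by a tensor computation that the derivative vanishes. Finally it bounds $\nabla u_\gamma$ by a multiple of $\sqrt E$, deduces an $H^1$ estimate, and continues the local solution.

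The related results that I know of follow the same plan of local theory, energy estimate and continuation.

* Bessaih, Gubinelli and Russo [3] construct local solutions by a short-time contraction in Hölder and rough path norms. Brzeźniak, Gubinelli and Neklyudov [4] make these solutions global for geometric rough paths, assuming also $\varphi\in C^6$. Such rough data are not treated here.
* Bessaih, Coghi and Flandoli [5, 6] construct local solutions in a space of currents by iterating through the flow map. This requires stability and Lipschitz estimates for the derivative of the flow. They use an energy identity to obtain global solutions for kernels with compactly supported Fourier transform.

### What is new

The contribution is the proof, which makes two simplifications.

1. **One inequality replaces both the estimates of the local theory and the energy computation.** This is inequality (6) below. It compares two loops without comparing their tangents, so a Lipschitz bound on the velocity is enough.
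2. **The solution is constructed globally in one step.** The energy is conserved for motion along *any scalar multiple* of the induced velocity. We may therefore cap the velocity at the initial energy level before solving. The capped problem is a contraction on all of $[0,T]$, and the cap is inactive at the fixed point.

The role of the energy and the Cauchy–Schwarz bound (5) are due to [2]. Inequality (6) is the classical homotopy estimate for currents [8, §4.1.9], with the cross product retained. Representing currents in a kernel Hilbert space is familiar from shape analysis [9]. Iteration through a flow is used in [7, 5], and truncation and exponentially weighted metrics are standard devices.

No result of these papers is assumed. Beyond calculus and elementary Hilbert space facts, we use only the contraction principle and the flow of a bounded Lipschitz vector field on $\mathbb R^3$, with Gronwall's inequality.

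## 2. Proof

### Loops as vectors

Let $H=L^2(\mu;\mathbb C^3)$, regarded as a real Hilbert space with $\langle g,h\rangle=\operatorname{Re}\int\bar g\cdot h\,d\mu$ and norm $\|\cdot\|$. For a loop $\gamma$ and for $h\in H$, put

$$
J_\gamma(k)=\int_0^1e^{-ik\cdot\gamma}\,\gamma'\,d\xi,\qquad
a_h(x)=\operatorname{Re}\int e^{ik\cdot x}h(k)\,d\mu(k),\qquad
v_h=\operatorname{curl}a_h .
$$

The function $J_\gamma$ is bounded, so it lies in $H$. By Fubini's theorem, $a_{J_\gamma}(x)=\int_0^1\varphi(x-\gamma)\gamma'\,d\xi$, and

$$
v_{J_\gamma}=u_\gamma,\qquad
\langle J_\gamma,h\rangle=\int_0^1a_h(\gamma)\cdot\gamma'\,d\xi,\qquad
\|J_\gamma\|^2=2E(\gamma). \tag{4}
$$

By Cauchy–Schwarz, $\int(1+|k|^2)|h|\,d\mu\le K\|h\|$. Hence $a_h\in C^2$, and $v_h(x)=\operatorname{Re}\int e^{ik\cdot x}\,ik\times h\,d\mu$ satisfies

$$
\|v_h\|_\infty\le K\|h\|,\qquad \operatorname{Lip}v_h\le K\|h\|. \tag{5}
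$$

### The inequality

**Lemma.** *Let $\gamma,\sigma$ be loops of length at most $L$, and let $z_\theta=\sigma+\theta(\gamma-\sigma)$. For every $h\in H$,*

$$
|\langle J_\gamma-J_\sigma,h\rangle|\le L\max_{0\le\theta\le1}\big\|v_h(z_\theta)\times(\gamma-\sigma)\big\|_\infty . \tag{6}
$$

*Proof.* Write $a=a_h$ and $w=\gamma-\sigma$. Differentiate under the integral sign and integrate the term $a(z_\theta)\cdot w'$ by parts. There is no boundary term because the curves are closed, so

$$
\frac{d}{d\theta}\int_0^1a(z_\theta)\cdot z_\theta'\,d\xi
=\int_0^1\big[(Da-Da^{T})(z_\theta)\,w\big]\cdot z_\theta'\,d\xi
=\int_0^1\big(v_h(z_\theta)\times w\big)\cdot z_\theta'\,d\xi .
$$

Each $z_\theta$ has length at most $L$. Integrate over $\theta\in[0,1]$ and use (4). ∎

**Corollary.** *For loops of length at most $L$ the following hold.*

**(a)** $\|J_\gamma-J_\sigma\|\le KL\,\|\gamma-\sigma\|_\infty$.

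**(b)** *If $t\mapsto\gamma_t$ is differentiable in the uniform norm and $\dot\gamma_t=\lambda_t\,u_{\gamma_t}(\gamma_t)$ for some real numbers $\lambda_t$, then $\|J_{\gamma_t}\|$ is constant.*

*Proof.* (a) Take $h=J_\gamma-J_\sigma$ in (6) and use (5).

(b) Take $\gamma=\gamma_t$, $\sigma=\gamma_s$ and $h=J_{\gamma_t}+J_{\gamma_s}$ in (6):

$$
\left|\frac{\|J_{\gamma_t}\|^2-\|J_{\gamma_s}\|^2}{t-s}\right|
\le L\max_\theta\Big\|v_h(z_\theta)\times\frac{\gamma_t-\gamma_s}{t-s}\Big\|_\infty .
$$

As $t\to s$, we have $h\to2J_{\gamma_s}$ by (a), and $z_\theta\to\gamma_s$ uniformly in $\theta$ and $\xi$. By (4) and (5), the right side tends to $L\,\|2u_{\gamma_s}(\gamma_s)\times\dot\gamma_s\|_\infty=0$. So $\|J_{\gamma_t}\|^2$ has derivative zero everywhere. ∎

### The contraction

Fix $T>0$ and set

$$
R=\|J_{\gamma_0}\|,\qquad M=KR,\qquad L=e^{MT}\operatorname{length}(\gamma_0).
$$

Let $B=\{g\in H:\|g\|\le R\}$, and let $P:H\to B$ be the nearest-point projection. The map $P$ is $1$-Lipschitz, and $Pg$ is a scalar multiple of $g$.

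For a path $h\in C([0,T];B)$, the fields $v_{h_t}$ are bounded by $M$ and are $M$-Lipschitz. Let $\Phi^h_t$ be their flow. By (5) and Gronwall's inequality, for any two such paths $h,g$,

$$
|\Phi^h_t(x)-\Phi^g_t(y)|\le e^{Mt}\Big(|x-y|+K\int_0^t\|h_s-g_s\|\,ds\Big). \tag{7}
$$

In particular, $\gamma^h_t:=\Phi^h_t\circ\gamma_0$ is a loop of length at most $L$. By (5), the map $t\mapsto\gamma^h_t$ is $C^1$ in the uniform norm, with derivative $v_{h_t}(\gamma^h_t)$. Define

$$
F(h)_t=P\,J_{\gamma^h_t}.
$$

By (a), $F$ maps $C([0,T];B)$ into itself. By (a) and (7),

$$
\|F(h)_t-F(g)_t\|\le C\int_0^t\|h_s-g_s\|\,ds,\qquad C=K^2Le^{MT}.
$$

Thus $F$ is $\tfrac12$-Lipschitz for the complete metric $\max_t e^{-2Ct}\|h_t-g_t\|$, and it has exactly one fixed point.

**Existence.** Let $h$ be the fixed point and let $\gamma_t=\gamma_t^h$. Since $h_t=PJ_{\gamma_t}$ is a scalar multiple of $J_{\gamma_t}$, the velocity $\dot\gamma_t=v_{h_t}(\gamma_t)$ is a scalar multiple of $u_{\gamma_t}(\gamma_t)$. By (b), $\|J_{\gamma_t}\|=R$ for all $t$. Hence $h_t=J_{\gamma_t}$, so $\gamma$ is a solution, and its energy is constant.

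**Uniqueness.** Let $\gamma$ be any solution starting at $\gamma_0$, and put $h_t=J_{\gamma_t}$. We apply the Corollary with a bound for the lengths of this solution. By (a) and (5), the path $h$ and the integrand in (2) are continuous in time. So (b) applies and gives $\|h_t\|=R$. Thus $h\in C([0,T];B)$, and (2) says that $\gamma=\gamma^h$. Therefore $F(h)=h$, which determines $h$ and hence $\gamma$.

### The bounds and the Sobolev class

The bound $|\dot\gamma_t|\le M$ follows from (5). By (7), the map

$$
\Phi^h_t-\Phi^h_s=\int_s^t v_{h_r}\circ\Phi^h_r\,dr
$$

has Lipschitz constant at most $\int_s^tMe^{Mr}dr=e^{Mt}-e^{Ms}$. Composing with $\gamma_0$ gives (3). If $\gamma_0\in H^1_\#$, then (3) shows that $t\mapsto\gamma_t$ is Lipschitz from $[0,T]$ into $H^1_\#$, so it belongs to the stated class.

Conversely, suppose that an element of that class satisfies (2) almost everywhere. It has a representative that is Lipschitz into $L^2$ and, by weak compactness, uniformly bounded in $H^1_\#$ at all times. Its lengths are bounded, and the inequality $\|f\|_\infty^2\le c\,\|f\|_{L^2}\|f\|_{H^1}$ makes it continuous in the uniform norm. Both sides of (2) are then continuous in $(t,\xi)$. It is therefore a solution in our sense, and uniqueness applies. ∎

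## References

[1] L. C. Berselli and H. Bessaih, *Some results for the line vortex equation*, Nonlinearity 15 (2002), 1729–1746.

[2] L. C. Berselli and M. Gubinelli, *On the global evolution of vortex filaments, blobs, and small loops in 3D ideal flows*, Comm. Math. Phys. 269 (2007), 693–713. arXiv:math-ph/0510091. Numbering refers to the arXiv version.

[3] H. Bessaih, M. Gubinelli and F. Russo, *The evolution of a random vortex filament*, Ann. Probab. 33 (2005), 1825–1855. arXiv:math/0407141.

[4] Z. Brzeźniak, M. Gubinelli and M. Neklyudov, *Global solutions of the random vortex filament equation*, Nonlinearity 26 (2013). arXiv:1008.1086.

[5] H. Bessaih, M. Coghi and F. Flandoli, *Mean field limit of interacting filaments and vector valued non-linear PDEs*, J. Stat. Phys. 166 (2017), 1276–1309. arXiv:1602.00592.

[6] H. Bessaih, M. Coghi and F. Flandoli, *Mean field limit of interacting filaments for 3D Euler equations*, J. Stat. Phys. 174 (2019), 562–578. arXiv:1711.01414.

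[7] R. L. Dobrushin, *Vlasov equations*, Funct. Anal. Appl. 13 (1979), 115–123.

[8] H. Federer, *Geometric Measure Theory*, Springer, 1969.

[9] M. Vaillant and J. Glaunès, *Surface matching via currents*, in Information Processing in Medical Imaging, Lecture Notes in Comput. Sci. 3565, Springer, 2005, 381–392.
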